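\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\ep{\epsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\jz{\langle z\rangle}
\def\dphi{\delta\phi}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Averaging for MVSDEs with fast Hamiltonian motion]{Averaging principle and optimal convergence order for McKean--Vlasov stochastic differential equations with fast Hamiltonian motion}
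\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an averaging principle of Freidlin--Wentzell type for the mean-field Langevin equation with small friction $\ep$. The fast motion is the nonlinear Vlasov flow, which has no dissipation and infinitely many equilibria. A law that starts near a stable equilibrium is shown to follow, for times of order $1/\ep$, a curve of equilibria solving the self-consistent orbit-averaged Fokker--Planck equation. The error in relative entropy has the optimal order $\ep^2$, and the action variables converge in law to a McKean--Vlasov diffusion. Neither the interaction nor the distance to the Gibbs state is assumed small. In dimension one, for convex potentials, the result holds for all times. In higher dimensions it holds under spherical symmetry as long as the equilibrium stays stable, and it covers softened gravitational interactions of any strength.
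\end{abstract}

\maketitle

\section{Introduction}

Let $\{B_t\}_{t\ge0}$ be a $d$-dimensional Brownian motion, and let $U,W:\RR^d\to\RR$ be a confining potential and an even interaction potential. For small $\ep>0$ we study the process $Z^\ep=(X^\ep,V^\ep)$ given by
\begin{equation}\label{SDE}
\left\{\begin{aligned}
dX^\ep_t&=\ep^{-1}V^\ep_t\,dt,\\
dV^\ep_t&=-\ep^{-1}\nabla\big(U+W*\mathscr L_{X^\ep_t}\big)(X^\ep_t)\,dt-V^\ep_t\,dt+\sqrt2\,dB_t,
\end{aligned}\right.
\end{equation}
where $\mathscr L_{X^\ep_t}$ denotes the law of $X^\ep_t$. This is the mean-field Langevin equation with friction $\ep$, run on the time scale $1/\ep$. The density $f=f^\ep_t$ of $Z^\ep_t$ solves the Vlasov--Fokker--Planck equation
\begin{equation}\label{VFP}
\partial_tf+\ep^{-1}\big(v\cdot\nabla_xf-\nabla(U+W*\rho[f])\cdot\nabla_vf\big)=\cL f:=\Delta_vf+\dv_v(vf),
\end{equation}
where $\rho[f]=\int f\,dv$.

Stochastic averaging goes back to Khasminskii \cite{Kh}. For slow-fast McKean--Vlasov equations, R\"ockner, Sun and Xie \cite{RSX} proved the averaging principle and obtained the optimal strong order through a Poisson equation. Later work treats fluctuations, homogenization, and fast equations that depend on their own law, see \cite{HLLS,BS,LWX,AO}. In these papers the fast motion is dissipative and relaxes to a unique equilibrium once the slow data are frozen.

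The other classical regime of averaging has a conservative fast motion. When $W=0$ and $d=1$, Kramers \cite{Kr} observed that the energy in \eqref{SDE} becomes a diffusion process. Freidlin and Wentzell \cite{FW} developed a general theory of such limits; see also \cite{DLPS}, and \cite{Li} for integrable systems. There the Hamiltonian is given in advance. When $W\ne0$ it depends on the unknown law, and the fast motion is the nonlinear Vlasov equation. Physicists expect the law to drift slowly through the steady states of that equation, according to a Fokker--Planck equation averaged over the orbits of the current self-consistent potential. This picture has been a basic tool of stellar dynamics since H\'enon \cite{He}. For \eqref{VFP} the averaged equation was derived formally, for isotropic states, by Chavanis and Sire \cite{CS}; see also \cite[Appendix A]{Ch}. We know of no published proof. The rigorous results on weakly collisional Vlasov equations that we are aware of, such as \cite{Be,CLN}, concern perturbations of a Maxwellian.

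Our purpose is to prove this averaging principle and to find its convergence order. For a large class of stable steady states $F_0$ we construct the solution $F_t$ of the averaged equation and show that
\begin{equation}\label{intro}
\sup_{t\in[0,T]}\cH(f^\ep_t|F_t)\le C_T\big(\cH(f^\ep_0|F_0)+\ep^2\big),
\end{equation}
where $\cH$ is the relative entropy. The order $\ep^2$ cannot be improved. We also identify the limit of the action variables of $Z^\ep$ as a process. For $d=1$ and convex potentials, $T$ is arbitrary. For $d\ge2$ we assume spherical symmetry, and \eqref{intro} holds as long as $F_t$ remains stable.

The main difficulty is that the energy of a particle is not a priori a slow variable, because the mean-field potential may change at rate $1/\ep$. An error in the law enters \eqref{SDE} multiplied by $1/\ep$, so the usual Gronwall argument gives constants of size $e^{C/\ep}$. We work instead with a time-dependent functional of the law which the Vlasov flow conserves exactly and which is comparable to $\cH(\cdot|F_t)$. Its derivative is bounded by $\cH$, except for one term that is linear in $f^\ep_t-F_t$. A Poisson equation along the orbits removes that term.

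The functional is of Arnold's energy-Casimir type \cite{Ar}, and it is used in the spirit of Yau's relative entropy method \cite{Ya}. Making it coercive with finitely many extra Casimirs is an idea used by Guo and Lin \cite{GL}. The use of Poisson equations follows \cite{PV,RSX}.

Section 2 contains the assumptions and the results. We prove \eqref{intro} in Section 3 and the convergence of the actions in Section 4. Section 5 treats self-gravitating systems. The Appendix contains the proofs of four technical lemmas and the construction of the averaged solution. The letters $c,C$ stand for positive constants that may depend on $T$ and $F$ but never on $\ep$.

\section{Notations and main results}

We write $z=(x,v)\in\RR^{2d}$, $\jz=(1+|z|^2)^{1/2}$, $\cH(f|F)=\int f\log(f/F)$, and
$$\cA=\Delta_v-v\cdot\nabla_v,\qquad \cW(g_1,g_2)=\iint W(x-x')g_1(z)g_2(z')\,dz\,dz'.$$
Thus $\cA$ is the adjoint of $\cL$. If $d\ge2$, a function is called \emph{symmetric} if it is unchanged by $(x,v)\mapsto(Ox,Ov)$ for all $O\in O(d)$. If $d=1$, every function is called symmetric. Put
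$$L=\big(|x|^2|v|^2-(x\cdot v)^2\big)^{1/2},\qquad M=(1+L^2)^{1/2},\qquad \ell=1+\min_\alpha|x\cos\alpha+v\sin\alpha|.$$
For $d=1$ we have $L=0$ and $M=\ell=1$. A smooth function $g$ of $z$, or of $(t,z)\in[0,T]\times\RR^{2d}$, belongs to $\cS^m$ if
$$|\partial_t^j\partial_z^\gamma g|\le C_{j,\gamma}\jz^{m+j}\ell^{-|\gamma|}\quad\text{for all }j,\gamma.$$
We write $k\in\cK$ if $\nabla k\in\cS^0$ and $\partial_tk\in\cS^1$. A smooth function $\psi(x)$ is a \emph{symbol} if $|\partial^\gamma\psi|\le C_\gamma\langle x\rangle^{1-|\gamma|}$ for all $\gamma$. Symbols belong to $\cK$, since $\ell\le1+|x|$.

\medskip\noindent\textbf{A1} (Regularity and growth). \emph{$U=\frac{\kappa_1}2|x|^2+U_1$ and $W=\frac{\kappa_2}2|x|^2+W_1$, where $U_1,W_1$ are symmetric symbols, $W_1$ is even, $\kappa_1>0$ and $\kappa_1+\kappa_2=1$.}

\medskip\noindent\textbf{A2} (Attractive or moderately repulsive interaction). \emph{$d\le4$, and $\Delta U\ge\lambda$, $\Delta W\ge-\lambda'$ for some $\lambda>\lambda'\ge0$.}

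\medskip
For a symmetric potential $\phi$, let $H=|v|^2/2+\phi$ and $\cT=v\cdot\nabla_x-\nabla\phi\cdot\nabla_v$, and let $\Phi_s$ be the flow of $\cT$. With $r=|x|$, put
$$\Gamma\phi=\phi''\quad(d=1),\qquad\Gamma\phi=\phi''(r)+3\phi'(r)/r\quad(d\ge2).$$
Suppose $\inf\Gamma\phi>0$. Then every symmetric $g$ is periodic along each orbit (see Subsection \ref{ss:nf}), and we write $\Pi g$ for its average over a period. If also $\cT g=0$, then $g$ is a function of $E=H$ and $L$, and $\partial_Eg$ is its derivative at fixed $L$. The \emph{action} is the following function of $(E,L)$:
\begin{equation}\label{action}
I=\frac1{2\pi}\big|\{H\le E\}\big|\ \ (d=1),\qquad
I=L+\frac1\pi\Big|\Big\{(r,w):\frac{w^2}2+\phi(r)+\frac{L^2}{2r^2}\le E\Big\}\Big|\ \ (d\ge2).
\end{equation}
For a density $F$, these objects always refer to the self-consistent potential $\phi=U+W*\rho[F]$.

\begin{definition}
A \emph{steady state} is a symmetric probability density $F=e^{-S}$ with $\cT F=0$ and $S-\beta|z|^2/2\in\cK$ for some $\beta>0$. Put $\theta=-\partial_EF$. The state is \emph{stable} if
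\begin{itemize}
\item[(S1)] $\inf\Gamma\phi>0$;
\item[(S2)] $\inf\partial_ES>0$;
\item[(S3)] $\int g^2/\theta+\cW(g,g)>0$ for all nonzero symmetric $g\in L^2(\theta^{-1}dz)$ with $\Pi g=0$.
\end{itemize}
A \emph{regular solution of the averaged equation} on $[0,T]$ is a curve of stable states $F_t=e^{-S_t}$ such that $S-\beta_t|z|^2/2\in\cK$ for a smooth function $\beta_t>0$, and
\begin{equation}\label{AE}
\Pi_t\big(\partial_tF_t-\cL F_t\big)=0.
\end{equation}
\end{definition}

\begin{remark} We comment on these conditions.
\begin{itemize}
\item The normalization $\kappa_1+\kappa_2=1$ is reached by rescaling $x$ and $\ep$ whenever $\kappa_1+\kappa_2>0$.
\item (S1) gives a single potential well, (S2) says that $F$ decreases with the energy, and (S3) is Antonov's stability criterion \cite{An}.
\item For $d=1$, write $F_t=G_t(I_t)$ and let $2\pi/\omega_t(I)$ be the period of the orbit of action $I$ in the potential $\phi_t=U+W*\rho[F_t]$. Then \eqref{AE} reads
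\begin{equation}\label{AE1}
\partial_tG=\partial_I\big(I\,\omega_t^{-1}\partial_IG+IG\big).
\end{equation}
The general form is \eqref{AEG} below.
\end{itemize}
\end{remark}

We begin with the solvability of the averaged equation, which is proved in the Appendix.

\begin{theorem}\label{T0}
Suppose that A1 holds. Every stable state $F_0$ is the initial value of a unique maximal regular solution of \eqref{AE}, defined on $[0,T_*)$ with $T_*>0$. If A2 also holds, then:
\begin{itemize}
\item[(i)] every steady state satisfies (S1), and (S2) implies (S3);
\item[(ii)] if $T_*<\infty$, then $\inf\partial_ES_t\to0$ as $t\uparrow T_*$;
\item[(iii)] if $d=1$, then $T_*=\infty$.
\end{itemize}
\end{theorem}

Under A1 the coefficients of \eqref{SDE} are Lipschitz. So there is a unique solution, its law depends continuously on the initial law in the Wasserstein distance $\mathbb W_2$, and symmetry is preserved (see \cite{Sz}). Our first main result is the following.

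\begin{theorem}\label{T1}
Suppose that A1 holds, and let $F$ be a regular solution on $[0,T]$. There is $C_T$ such that for all $\ep\in(0,1]$ and all symmetric initial densities $f_0^\ep$,
\begin{equation}\label{main}
\sup_{t\in[0,T]}\cH(f^\ep_t|F_t)\le C_T\big(\cH(f^\ep_0|F_0)+\ep^2\big).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] Either $F$ itself solves \eqref{VFP} for every $\ep$, or the left side of \eqref{main} is at least $c\ep^2$ for all $\ep$ and $f_0^\ep$. The second case occurs whenever $\beta_0\ne1$.
\item[(ii)] If $d=1$, A2 holds and $\cH(f_0^\ep|F_0)\to0$, then $\sup_{t\ge0}\|f^\ep_t-F_t\|_{L^1}\to0$ as $\ep\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
By Pinsker's inequality, $f_0^\ep=F_0$ gives an error $O(\ep)$ in total variation. The initial error cannot be dropped from \eqref{main}. Indeed, for $d=1$, $U=x^2/2$ and $W=0$, the mean of $Z_t^\ep$ rotates at speed about $1/\ep$ and decays only like $e^{-t/2}$. We do not treat singular kernels or potentials with several wells. For $d\ge2$ we do not decide whether $T_*$ can be finite.
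\end{remark}

Our second main result describes the slow variables of the process.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, assume $\cH(f_0^\ep|F_0)=O(\ep^2)$. Then $(I_t,L)(Z^\ep_t)$ converges in law in $C([0,T];\RR^2)$ to the diffusion $(\bar I,\bar L)$ with generator $\zeta\mapsto\Pi_t\cA[\zeta(I_t,L)]$ constructed in Subsection \ref{ss:ae}. Its law at time $t$ is the law of $(I_t,L)$ under $F_t$. For $d=1$ it solves
$$d\bar I_t=\big[\partial_I(I/\omega_t)(\bar I_t)-\bar I_t\big]dt+\sqrt{2\bar I_t/\omega_t(\bar I_t)}\,d\bar B_t.$$
\end{theorem}

The last equation is of McKean--Vlasov type, since $\omega_t$ is tied to the law of $\bar I_t$ through the self-consistent potential.

\section{Proof of Theorem \ref{T1}}

Subsection 3.1 gives a normal form for the frozen motion, and Subsection 3.2 rewrites the averaged equation in the new coordinates. We solve the Poisson equation in Subsection 3.3, study the energy-Casimir functional in Subsection 3.4, and conclude in Subsection 3.5. Lemmas \ref{Linv}--\ref{Llin} are proved in the Appendix.

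\subsection{The frozen equation}

Let $\tau(z)$ be the period of $x$ (if $d=1$) or of $|x|$ (if $d\ge2$) along the orbit of $z$. Put $p=v$ if $d=1$ and $p=x\cdot v$ if $d\ge2$. A direct computation gives
\begin{equation}\label{Sturm}
\cT^2p+(\Gamma\phi)\,p=0.
\end{equation}
Consecutive zeros of $p$ are half a period apart. So Sturm's comparison theorem gives $\inf\Gamma\phi\le(2\pi/\tau)^2\le\sup\Gamma\phi$.

We write $\cT^0,\Phi^0,\Pi^0,\tau_0$ for the objects belonging to $\phi=|x|^2/2$. Its action is $|z|^2/2$, and $\tau_0=2\pi$ if $d=1$, $\tau_0=\pi$ if $d\ge2$. A symmetric function $k$ with $\cT^0k=0$ is called \emph{invariant}. Let $\cG$ be the space of smooth functions all of whose derivatives decay faster than every exponential.

\begin{lemma}\label{Linv}
A smooth invariant function $k$ is a function of $(I,L^2)$, with $I=|z|^2/2$, that is smooth up to the boundary of its domain. If $k\in\cK$, then $\partial_Ik\in\cS^{-1}$. If $k\in\cG$, then $\partial_Ik\in\cG$.
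\end{lemma}

\begin{lemma}\label{Lnf}
Let $\phi=|x|^2/2+\psi$, where $\psi$ is a symmetric symbol and $\Gamma\phi\ge c>0$. There is a symplectic diffeomorphism $\Psi$ of $\RR^{2d}$, preserving $L$ and commuting with $O(d)$ if $d\ge2$, such that $h=H\circ\Psi$ is invariant and
$$\Psi^{\pm1}-\mathrm{id}\in\cS^0,\qquad\nabla h-z\in\cS^0,\qquad I\circ\Psi=|z|^2/2,\qquad\omega:=\partial_Ih=(\tau_0/\tau)\circ\Psi.$$
For symmetric $g$,
\begin{equation}\label{conj}
(\cT g)\circ\Psi=\omega\,\cT^0(g\circ\Psi),\qquad(\Pi g)\circ\Psi=\Pi^0(g\circ\Psi).
\end{equation}
The bounds depend only on $c$ and on the symbol bounds of $\psi$. If $\psi$ depends smoothly on parameters, as a symbol, then so do $\Psi^{\pm1}-\mathrm{id}$ and $\nabla h-z$, as elements of $\cS^0$, with the same uniformity.
\end{lemma}

Write $\{k,g\}=\nabla_vk\cdot\nabla_xg-\nabla_xk\cdot\nabla_vg$, so that $\cT=\{H,\cdot\}$. Symmetric functions commute with $L^2$. Hence, if $k,g$ are symmetric and $\cT g=0$,
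\begin{equation}\label{bracket}
\{k,g\}=-(\partial_Eg)\,\cT k.
\end{equation}
For a regular solution, Lemma \ref{Lnf} applies to $\phi_t$ with $t$ as parameter. The two lemmas then give
\begin{equation}\label{SE}
\omega-1\in\cS^{-1},\qquad\partial_ES-\beta_t\in\cS^{-1}.
\end{equation}
With (S2), this shows $cF\le\theta\le CF$. The next lemma expresses $H$ through $S$ and extends this relation to all real values of $S$.

\begin{lemma}\label{LP}
For a regular solution there is a function $P(t,u,M)$ on $[0,T]\times\RR\times[1,\infty)$, smooth in $t$ and $C^4$ in $(u,M)$, such that $H_t=P(t,S_t,M)$ and
$$c\le P_u\le C,\qquad|P_M|+|P_{MM}|+|\partial_tP_u|\le C,\qquad|\partial^\gamma_{u,M}P_u|\le C\langle u\rangle^{-1}\quad(|\gamma|=1,2).$$
Both $P$ and $\partial_tP$ grow at most linearly in $(u,M)$.
\end{lemma}

\subsection{The averaged equation}\label{ss:ae}

Let $\phi$ depend on a parameter, and let a dot denote the derivative in it. The vector field $\dot\Psi\circ\Psi^{-1}$ is symplectic and equivariant, so it equals $\{k,\cdot\}$ for a symmetric $k$. The function $\dot h=(\dot\phi-\cT k)\circ\Psi$ is invariant, and therefore $\cT k=\dot\phi-\Pi\dot\phi$. If $F=G\circ\Psi^{-1}$ with $G$ invariant, \eqref{bracket} gives
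\begin{equation}\label{var}
\dot F=\dot G\circ\Psi^{-1}+(\partial_EF)(\dot\phi-\Pi\dot\phi).
\end{equation}
In particular $(\Pi\dot F)\circ\Psi=\dot G$.

Let $Y_{i,\alpha}\in\cS^0$ be the pull-back of $\partial_{v_i}$ by $\Psi\circ\Phi^0_\alpha$. These fields are divergence free. Put
$$A=\frac1{2\pi}\int_0^{2\pi}\sum_{i=1}^dY_{i,\alpha}\otimes Y_{i,\alpha}\,d\alpha.$$
Then $(\Pi\Delta_vF)\circ\Psi=\dv(A\nabla G)$, and the operator $\dv(A\nabla\cdot)$ preserves invariance.

Along both $v\cdot\nabla_v$ and $\frac12z\cdot\nabla$, the Lie derivative of the symplectic form is the form itself. So the pull-back of the first field by $\Psi$ differs from the second by $\{k,\cdot\}$ for some symmetric $k$. By \eqref{bracket}, $\Pi^0\{k,G\}=0$, and hence
\begin{equation}\label{fric}
\big(\Pi(v\cdot\nabla_vF)\big)\circ\Psi=\tfrac12z\cdot\nabla G.
\end{equation}
Thus \eqref{AE} is equivalent to the following equation for $G_t=F_t\circ\Psi_t$:
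\begin{equation}\label{AEG}
\partial_tG=\dv\big(A_t\nabla G+\tfrac12zG\big).
\end{equation}
Since $\nabla_vH=v$, we also obtain
\begin{equation}\label{Ah}
\dv(A\nabla h)=d,\qquad A\nabla h\cdot\nabla k=\tfrac12z\cdot\nabla k\quad\text{for invariant }k.
\end{equation}
For $d=1$ this gives $Az\cdot z=I/\omega$, and \eqref{AEG} becomes \eqref{AE1}.

Let $\bar Z$ be the diffusion on $\RR^{2d}$ with initial density $G_0$ and generator
$$\bar\cA_t=\dv(A_t\nabla\cdot)-\tfrac12z\cdot\nabla.$$
Its density at time $t$ is $G_t$. For invariant $\zeta$ we have $\bar\cA_t\zeta=(\Pi_t\cA(\zeta\circ\Psi_t^{-1}))\circ\Psi_t$. The limit in Theorem \ref{T2} is $(\bar I,\bar L)=(|\bar Z|^2/2,L(\bar Z))$.

\begin{lemma}\label{Llin}
Let $A_t$ be as above. Suppose that the fields $Y_{i,\alpha}$, a vector field $b$ and a function $b_0$ depend continuously on $t$ in $\cS^0$, and let $c(t)$ be continuous. Then
$$\partial_tu=\dv(A_t\nabla u)+(c(t)z+b)\cdot\nabla u+b_0u$$
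has a unique bounded solution for each $u_0\in\cS^0$. The solution operators are bounded on $\cS^0$ and on $\cG$, uniformly on $[0,T]$ and for coefficients in bounded sets. They preserve positivity, and $\inf u_0>0$ implies $\inf u>0$.
\end{lemma}

\subsection{Poisson equation}

From now on $F$ is a regular solution on $[0,T]$. Put $R=\cL F-\partial_tF$, so that $\Pi R=0$.

\begin{lemma}\label{Lpoi}
There is a symmetric $\chi=\chi(t,z)$ with $\cT_t\chi=R/\theta$ and
$$|\chi|+|\partial_t\chi|+|\cA\chi|+|\nabla\chi|^2\le C\jz^2.$$
\end{lemma}

\begin{proof}
Consider the class of sums of an element of $\cS^1$ and a quadratic form in $z$ with coefficients smooth in $t$. Its members satisfy the stated bounds. It is preserved by composition with $\Psi_t^{\pm1}$ and $\Phi^0_\alpha$. By \eqref{SE} it is also preserved by division by $\omega$ or by $\partial_ES$. It contains
\begin{equation}\label{RF}
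R/F=|\nabla_vS|^2-v\cdot\nabla_vS-\Delta_vS+d+\partial_tS,
\end{equation}
and hence $R/\theta$. Since $\Pi(R/\theta)=0$, \eqref{conj} shows that we may take
$$\chi\circ\Psi=\frac1{2\pi\omega}\int_0^{2\pi}\alpha\,(R/\theta)\circ\Psi\circ\Phi^0_\alpha\,d\alpha.\qedhere$$
\end{proof}

For a symmetric probability density $f$, put
$$g=f-F_t,\qquad\dphi=W*\rho[g],\qquad\|g\|=\int\jz^2|g|,\qquad\cH=\cH(f|F_t).$$
By A1 and $\int g=0$,
\begin{equation}\label{force}
|\nabla\dphi|+|\nabla^2\dphi|\le C\|g\|.
\end{equation}
Also $|\cW(g_1,g_2)|\le C\|g_1\|\|g_2\|$ for any $g_1,g_2$. By \eqref{bracket}, $\nabla\dphi\cdot\nabla_vF=-\theta\cT\dphi$. So for $f=f^\ep_t$, equation \eqref{VFP} becomes
\begin{equation}\label{geq}
\partial_tg=\cL g+R-\ep^{-1}\cT(g+\theta\dphi)+\ep^{-1}\nabla\dphi\cdot\nabla_vg.
\end{equation}
We test this with $\chi$. Since $\int\chi R=\int\theta\chi\cT\chi=0$, we get
\begin{equation}\label{corr}
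\ep\frac d{dt}\int\chi g=\int\frac R\theta(g+\theta\dphi)+O\big(\ep\|g\|+\|g\|^2\big).
\end{equation}

\subsection{The energy-Casimir functional}

For a function $N(t,z,u)$, define
$$\br N=\int_{\RR^{2d}}\int_{F_t(z)}^{f(z)}N(t,z,-\log\sigma)\,d\sigma\,dz.$$
We have $\br{S-u}=\cH$, and in this case the inner integral is nonnegative. Therefore
\begin{equation}\label{lip}
|N(u)-N(S)|\le C|u-S|\quad\Longrightarrow\quad\br N=\int N(S)\,g+O(\cH),
\end{equation}
where $N(S)$ stands for $N(t,z,S_t(z))$. We use
$$N_0=H_t(z)-P(t,u,M(z)),\qquad N_j=\zeta_j(u,M(z))\quad(1\le j\le n),$$
with $\zeta_j\in C_c^\infty(\RR^2)$ to be chosen, and we set
$$\cC(t,f)=\br{N_0}+\frac12\cW(g,g)+\frac12\sum_{j=1}^n\br{N_j}^2.$$
Since $N_0(S)=0$ and $c\le P_u\le C$, we have $c\cH\le\br{N_0}\le C\cH$. Note also that $P_u(t,S,M)=F/\theta$.

\begin{lemma}\label{Lco}
If $\cH\le1$, then $\|g\|\le C\sqrt\cH$. For each $t_0\in[0,T]$ there are $\zeta_1,\dots,\zeta_n$ and $\delta>0$ such that $c\cH\le\cC(t,f)\le C\cH$ whenever $|t-t_0|\le\delta$ and $\cH\le\delta$.
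\end{lemma}

\begin{proof}
\textbf{Step 1.} We find $\eta>0$ and $\zeta_j$ such that, for $t$ near $t_0$ and all symmetric $g_1\in L^2(\theta^{-1}dz)$,
\begin{equation}\label{quad}
\cW(g_1,g_1)+\sum_j\Big(\int\zeta_j(S,M)g_1\Big)^2\ge-(1-\eta)\int g_1^2/\theta.
\end{equation}
Write $g_1=\sqrt\theta\,k$. Then $\cW(g_1,g_1)=\langle Kk,k\rangle$, where $K$ is a Hilbert--Schmidt operator on the symmetric functions in $L^2$. On this space $\Pi$ is the orthogonal projection onto the functions of $(S,M)$. At $t=t_0$, (S3) and compactness give $1+K\ge3\eta$ on $\ker\Pi$, for some $\eta\in(0,1/3]$.

Choose $\tilde\zeta_j\in C_c^\infty$ such that the functions $e_j=\sqrt\theta\,\tilde\zeta_j(S,M)$ are dense in the range of $\Pi$. We claim that for some $n$,
$$\|k\|_{L^2}^2+\langle Kk,k\rangle+n\sum_{j\le n}\langle k,e_j\rangle^2\ge2\eta\|k\|_{L^2}^2\quad\text{for all }k.$$
Otherwise there are unit vectors $k_n$ violating this. A weak limit point $k$ lies in $\ker\Pi$, has norm at most one, and satisfies $\langle Kk,k\rangle\le-(1-2\eta)$. This contradicts the choice of $\eta$. Take $\zeta_j=\sqrt n\,\tilde\zeta_j$. As $K$ and $e_j$ are norm continuous in $t$, \eqref{quad} follows.

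\textbf{Step 2.} Let $\cH\le1$ and fix a small $\nu>0$. Put $\Omega=\{|g|>\nu F\}$, $g_2=g1_\Omega$ and $g_1=g-g_2$. The function $J=f\log(f/F)-f+F\ge0$ has integral $\cH$, and $J\ge c_\nu F$ on $\Omega$. Young's inequality gives $c\jz^2f\le J+Fe^{c\jz^2}$. For small $c$, H\"older's inequality yields
$$\|g_2\|\le C\cH+C\int_\Omega Fe^{c\jz^2}\le C_\nu\cH^{3/4}.$$
Off $\Omega$ we expand the inner integral of $\br{N_0}$ to second order. Since $P_{uu}$ is bounded,
$$\br{N_0}\ge\frac{1-C\nu}2\int g_1^2/\theta.$$
Hence $\|g_1\|\le C\sqrt\cH$, and the first assertion follows. By \eqref{lip}, $\br{N_j}=\int\zeta_j(S,M)g_1+O(\cH^{3/4})$. This gives $\cC\le C\cH$. With \eqref{quad} it also gives
$$\cC\ge\Big(1-\frac{1-\eta}{1-C\nu}\Big)\br{N_0}-C_\nu\cH^{5/4}.$$
It remains to choose first $\nu$ and then $\delta$ small.
\end{proof}

Call an initial density \emph{good} if it is a symmetric Schwartz function bounded below by $e^{-C\jz^2}$ for some $C$. For fixed $\ep$ these properties persist, locally uniformly in time. Indeed, once the mean field is known, \eqref{VFP} is linear, and $f_t(z)=e^{dt}\EE f_0(\xi^z_t)$. Here $\xi^z$ is a diffusion with additive noise whose drift has bounded derivatives of all positive orders. Differentiation gives the Schwartz bounds, and Jensen's inequality gives the lower bound. For good data all the integrations by parts below are therefore justified.

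\begin{lemma}\label{Lder}
Let $f=f_t^\ep$ have good initial data. There is $\delta>0$, independent of $\ep$ and of the data, such that whenever $\cH\le\delta$,
$$\frac d{dt}\cC(t,f)\le\int\frac R\theta(g+\theta\dphi)+C\cH.$$
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first show that the terms of order $1/\ep$ vanish. Let $H^f=H+\dphi$, so that $\partial_tf=\cL f-\ep^{-1}\{H^f,f\}$. We have $\int H^f\{H^f,f\}=0$. Since $\{H^f,M\}=0$, also $\int\zeta(-\log f,M)\{H^f,f\}=0$ for $\zeta=P(t,\cdot,\cdot)$ and for $\zeta=\zeta_j$. Moreover $\int\dphi\,\cL f=\int\dphi\,\cL F=0$, and $\int N_j(S)R=0$ because $\Pi R=0$. With
$$\mathcal D(N)=\int N(-\log f)\,\cL f-\int N(S)\,\cL F,$$
we obtain
\begin{equation}\label{ddt}
\frac d{dt}\Big(\br{N_0}+\frac12\cW(g,g)\Big)=\mathcal D(N_0)+\br{\partial_tN_0}+\int R\,\dphi,\qquad\frac d{dt}\br{N_j}=\mathcal D(N_j).
\end{equation}

\textbf{Step 2.} We compute $\mathcal D(N)$. Derivatives of functions of $(t,z,u)$ are partial derivatives. Put
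$$a(t,z,u)=\frac{\nabla_vN_0}{P_u}=\frac{v-P_M\nabla_vM}{P_u},\qquad D=\int\frac{|\nabla_vf+f\,a(-\log f)|^2}f.$$
Differentiating $N_0(S)=0$ gives $a(S)=\nabla_vS$, so $D=0$ for $f=F$. We integrate by parts and complete the square. With all functions evaluated at $u=-\log f$,
\begin{align*}
\int N\cL f={}&\int N_u\frac{|\nabla_vf+fa|^2}f-\int(\nabla_vN+2N_ua-vN)\cdot\nabla_vf\\
&+\int f\,(dN-N_u|a|^2).
\end{align*}
For a vector field $Y(z,u)$ and a function $y(z,u)$,
$$\int Y(-\log f)\cdot\nabla_vf=-\int\!\!\int_0^f(\dv_vY)(-\log\sigma)\,d\sigma\,dz,$$
$$f\,y(-\log f)=\int_0^f(y-y_u)(-\log\sigma)\,d\sigma.$$
Using these formulas for $f$ and for $F$, and subtracting, we find
\begin{equation}\label{DN}
\mathcal D(N)=\int N_u\frac{|\nabla_vf+fa|^2}f+\br{Q_N},
\end{equation}
where
$$Q_N=\dv_v(\nabla_vN+2N_ua)-v\cdot\nabla_vN-dN_u-(1-\partial_u)(N_u|a|^2).$$

\textbf{Step 3.} We have $|\nabla_vM|\le|x|$ and $|\Delta_vM|\le C|x|^2$. By Lemma \ref{LP},
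\begin{equation}\label{abounds}
|a|^2+|\dv_va|\le C\jz^2,\qquad\jz\big(|a_u|+|a_{uu}|\big)+|\dv_va_u|\le C\jz^2\langle u\rangle^{-1}.
\end{equation}
For $j\ge1$ it follows that $|Q_{N_j}|\le C\jz^2$. Hence $|\mathcal D(N_j)|\le C(D+\|g\|)$, and
\begin{equation}\label{Nj}
\frac d{dt}\br{N_j}^2\le C\sqrt\cH\,D+C\cH.
\end{equation}

For $N_0$ we have $\partial_uN_0=-P_u$ and $\nabla_vN_0=P_ua$. Consequently $\nabla_vP_u=-\partial_u(P_ua)$, and $Q:=Q_{N_0}$ simplifies to
$$Q=P_u\big(|a|^2-v\cdot a+d-\dv_va-a\cdot a_u\big).$$
At $u=S$ we have $\dv_va+a\cdot a_u=\Delta_vS$, and so $Q(S)=\cL F/\theta$. By \eqref{abounds}, $|Q|\le C\jz^2$ and $|Q_u|\le C\jz^2/\langle u\rangle$. These bounds imply
$$|Q(u)-Q(S)|\le C|u-S|.$$
To see this, choose $c_0>0$ with $S\ge2c_0\jz^2-C$. If $|u-S|\ge c_0\jz^2$, use the bound on $Q$. Otherwise $\langle u'\rangle\ge c\jz^2$ for all $u'$ between $u$ and $S$, and we use the bound on $Q_u$.

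Next, $\partial_tN_0$ is Lipschitz in $u$ by Lemma \ref{LP}, and $(\partial_tN_0)(S)=P_u\partial_tS=-\partial_tF/\theta$. From \eqref{lip} and \eqref{DN} we conclude that
$$\mathcal D(N_0)+\br{\partial_tN_0}\le-cD+\int\frac R\theta g+C\cH.$$
For small $\cH$, the term $-cD$ absorbs the term $C\sqrt\cH D$ in \eqref{Nj}. The lemma now follows from \eqref{ddt}.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

\begin{proof}
\textbf{Step 1.} We prove \eqref{main} for good data. Divide $[0,T]$ into finitely many intervals on each of which Lemmas \ref{Lco} and \ref{Lder} apply, and let $\delta$ be the smallest of the resulting thresholds. On one such interval put
$$\mathcal E(t)=\cC(t,f^\ep_t)-\ep\int\chi g+C_1\ep^2.$$
If $C_1$ is large, $\mathcal E$ is comparable to $\cH+\ep^2$ as long as $\cH\le\delta$. By Lemma \ref{Lder} and \eqref{corr}, we then have $\mathcal E'\le C\mathcal E$. Since $\cH$ is continuous in time, Gronwall's inequality on the successive intervals gives \eqref{main}, provided $\cH(f_0^\ep|F_0)+\ep^2\le\delta'$ for a small fixed $\delta'>0$.

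In the remaining case a crude bound suffices. Along \eqref{VFP}, both $\int f\log f$ and the energy $\int(|v|^2/2+U)f+\frac12\cW(f,f)$ have time derivative at most $d$. By A1 the energy is comparable to $\int|z|^2f$, up to additive constants. At time $0$ both quantities are at most $C(1+\cH(f_0^\ep|F_0))$, by Young's inequality. Hence
$$\cH(f^\ep_t|F_t)=\int f^\ep_t\log f^\ep_t+\int S_tf^\ep_t\le C\big(1+\cH(f_0^\ep|F_0)\big).$$
This implies \eqref{main} when $\cH(f_0^\ep|F_0)+\ep^2>\delta'$.

\textbf{Step 2.} Let $f_0$ be symmetric with $\cH(f_0|F_0)<\infty$. Truncate it, mollify with a radial kernel, normalize, and mix with $F_0$ with weight $1/n$. This gives good densities $f_{0,n}\to f_0$ in $\mathbb W_2$. By convexity, $\limsup\cH(f_{0,n}|F_0)\le\cH(f_0|F_0)$. For fixed $\ep$ the corresponding solutions converge in $\mathbb W_2$. Since $\cH(\cdot|F_t)$ is lower semicontinuous, \eqref{main} follows.

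\textbf{Step 3.} We prove (i). If $R\equiv0$, then $F$ solves \eqref{VFP}. Otherwise choose $\xi\in C_c^\infty((0,T)\times\RR^{2d})$ with $\iint\xi R=1$. Testing \eqref{geq} with $\xi$ gives $1\le C\ep^{-1}\sup_t\|g_t\|$. By Lemma \ref{Lco}, $\sup_t\cH\ge c\ep^2$. Finally, \eqref{RF} gives
$$R/F=(\beta^2-\beta)|v|^2+\dot\beta|z|^2/2+O(\jz),$$
so $R\not\equiv0$ if $\beta_0\ne1$.

\textbf{Step 4.} We prove (ii). Here $F$ is global by Theorem \ref{T0}. Under A2 with $d=1$, the free energy
$$\cF(f)=\int(\log f+v^2/2+U)f+\tfrac12\cW(f,f)$$
is displacement convex on $\RR^2$ with modulus $c_1=\min(1,\lambda-\lambda')$. By \cite{CMV,AGS} it has a unique minimizer $F_\infty$, which is a self-consistent Gibbs density, and $\hat\cF=\cF-\cF(F_\infty)$ satisfies
$$\frac{c_1}2\mathbb W_2(f,F_\infty)^2\le\hat\cF(f)\le\frac1{2c_1}\int|\nabla\log f+\nabla H^f|^2f.$$
We have $\hat\cF(f)=\cH(f|F_\infty)+\frac12\cW(f-F_\infty,f-F_\infty)$, and the last term is $O(\mathbb W_2(f,F_\infty)^2)$. Thus $\|f-F_\infty\|_{L^1}^2\le C\hat\cF(f)$.

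Since $H-S$ is constant on orbits, \eqref{AE} gives
$$\frac d{dt}\cF(F_t)=\int(H-S)\cL F=-\int v^2(1-\partial_ES)^2F.$$
From $\Pi\cT(v\phi')=0$ we get $\Pi(\phi'^2)=\Pi(\phi''v^2)\le C\,\Pi(v^2)$. So the last integral controls $\int|\nabla(H-S)|^2F$, and $\hat\cF(F_t)$ decays exponentially.

For fixed $T$, \eqref{main} and Lemma \ref{Lco} give
$$\cF(f^\ep_T)-\cF(F_T)=\cH+\int(H-S)g+\tfrac12\cW(g,g)\to0.$$
The free energy is nonincreasing along \eqref{VFP}. Hence $\limsup_{\ep\to0}\sup_{t\ge0}\|f^\ep_t-F_t\|_{L^1}^2\le C\hat\cF(F_T)$, with $C$ independent of $T$. Let $T\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

By Theorem \ref{T1} and Lemma \ref{Lco}, $\|g_t\|\le C\ep$. By \eqref{force}, the extra force $\ep^{-1}\nabla\dphi_t$ and its gradient are bounded. This force need not be small, so we first show that it does no work on average. We write $\Phi^t_s$ for the flow of $\cT_t$.

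\subsection{The oscillating part of the force}

Put $\gamma_t(z)=\ep^{-1}v\cdot\nabla\dphi_t(x)$. For $K\ge1$ and $t\le T-K\ep$, let
$$\bar\gamma_t=\frac1K\int_0^K\gamma_{t+\ep s}\circ\Phi^t_s\,ds.$$

\begin{lemma}\label{Lwork}
We have $\limsup_{\ep\to0}\sup_t\EE|\bar\gamma_t(Z^\ep_t)|\le C/K$, with $C$ independent of $K$.
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty$ with $|\xi|\le1$, and put $\xi_s=\xi\circ\Phi^t_{-s}$. By \eqref{geq} and $\|g\|\le C\ep$, for $s\in[0,K]$,
$$\frac d{ds}\int\xi_s\,g_{t+\ep s}=\ep\int\xi_s\big(R_t-\theta_t\gamma_{t+\ep s}\big)+O(\ep^2),$$
where the constant depends on $K$ and $\xi$. Integrate over $[0,K]$ and divide by $K\ep$. The boundary terms contribute at most $C/K$. So does the term with $R_t$, because $\Pi_tR_t=0$ and the periods are bounded. The flow preserves $\theta_t\,dz$, and therefore
$$\Big|\int\xi\,\theta_t\bar\gamma_t\Big|\le C/K+O(\ep).$$
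The functions $\bar\gamma_t$ are bounded by $C\jz$, and for fixed $K$ they are locally equicontinuous. Passing to convergent subsequences of $(t,\bar\gamma_t)$, we obtain $\limsup_\ep\sup_t\int\theta_t|\bar\gamma_t|\le C/K$. The lemma follows, since $F\le C\theta$ and $\|g_t\|\le C\ep$.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}

\begin{proof}
\textbf{Step 1.} Let $\Theta_t$ be smooth and symmetric with $\cT_t\Theta_t=0$. By It\^o's formula and \eqref{bracket},
\begin{equation}\label{ito}
d\Theta_t(Z^\ep_t)=\big[(\partial_t+\cA)\Theta_t-(\partial_E\Theta_t)\gamma_t\big](Z^\ep_t)\,dt+\sqrt2\,\nabla_v\Theta_t(Z^\ep_t)\cdot dB_t.
\end{equation}
Taking $\Theta=H$ gives $\EE\sup_{t\le T}|Z^\ep_t|^2\le C$. For $\Theta=I_t$ and $\Theta=L^2$ the coefficients in \eqref{ito} are locally bounded, uniformly in $\ep$. This proves tightness.

\textbf{Step 2.} Fix $t_0<t_1$ and an invariant $\zeta\in\cG$. Let $\zeta_t\in\cG$ solve $(\partial_t+\bar\cA_t)\zeta_t=0$ with $\zeta_{t_1}=\zeta$, as given by Lemma \ref{Llin}. Put $\Theta_t=\zeta_t\circ\Psi_t^{-1}$ and $q_t=(\partial_t+\cA)\Theta_t$. By Subsection \ref{ss:ae}, $\Pi_tq_t=0$. We claim that
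\begin{equation}\label{small}
\EE\Big|\int_{t_0}^{t_1}\big[q_t-(\partial_E\Theta_t)\gamma_t\big](Z^\ep_t)\,dt\Big|\to0.
\end{equation}
By Lemma \ref{Linv}, the integrand is bounded and Lipschitz in $z$, uniformly in $t$ and $\ep$. Cut $[t_0,t_1]$ into intervals $[t,t+K\ep]$ and a shorter remainder. For fixed $K$, Gronwall's inequality gives
$$\sup_{s\le K}\EE|Z^\ep_{t+\ep s}-\Phi^t_s(Z^\ep_t)|=O(\sqrt\ep).$$
So, up to an error $O(\sqrt\ep)$ in $L^1$, the mean of the integrand over $[t,t+K\ep]$ equals
$$\Big[\frac1K\int_0^Kq_t\circ\Phi^t_s\,ds-(\partial_E\Theta_t)\bar\gamma_t\Big](Z^\ep_t).$$
The first term is $O(1/K)$ because $\Pi_tq_t=0$. The second is controlled by Lemma \ref{Lwork}. Letting $\ep\to0$ and then $K\to\infty$ proves \eqref{small}.

\textbf{Step 3.} By \eqref{ito} and \eqref{small}, the conditional expectation of $\zeta(\Psi_{t_1}^{-1}Z^\ep_{t_1})$ given the past up to $t_0$ differs from $\zeta_{t_0}(\Psi_{t_0}^{-1}Z^\ep_{t_0})$ by $o(1)$ in $L^1$. For $\bar Z$ the same relation holds exactly. The invariant functions in $\cG$ form an algebra that contains all smooth compactly supported functions of $(I,L^2)$. By induction on the number of times, and since $f_0^\ep\to F_0$, the finite-dimensional distributions converge to those of $(\bar I,\bar L)$.
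\end{proof}

\section{Example}

\begin{example}
Let $d=3$, and for arbitrary $m,r_0>0$ let
$$U=|x|^2/2,\qquad W=-m\,(r_0^2+|x|^2)^{-1/2}.$$
Then \eqref{SDE} describes trapped self-gravitating Brownian particles with softening length $r_0$. Since $\Delta W=3mr_0^2(r_0^2+|x|^2)^{-5/2}\ge0$, conditions A1 and A2 hold for every $m$ and $r_0$.

Let $\Sigma$ be any smooth function on $\RR$ with $\inf\Sigma'>0$ and $\Sigma'=\beta_0$ near $+\infty$. To a radial density $\rho$, with potential $\phi=U+W*\rho$, assign the spatial marginal of the probability density proportional to $\exp(-\Sigma(H-\phi(0)))$. This map is continuous with precompact range, so it has a fixed point by Schauder's theorem. The resulting steady state $F_0$ satisfies (S2), and it is stable by Theorem \ref{T0}(i).

If $f_0^\ep=F_0$, then $\|f^\ep_t-F_t\|_{L^1}\le C_T\ep$ on every interval $[0,T]$ on which $\partial_EF_t<0$. The choice $\Sigma(E)=\beta_0E$ with $\beta_0\ne1$ describes a Gibbs state suddenly placed in a bath at another temperature. In this case the entropy error is of exact order $\ep^2$.

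The same construction applies, among even densities, to $d=1$ and $W=m(r_0^2+x^2)^{1/2}$. There the bound holds for every $T$, and the convergence in $L^1$ is uniform on $[0,\infty)$.
\end{example}

\section{Appendix}

\subsection{Proofs of Lemmas \ref{Linv} and \ref{LP}}

\begin{proof}[Proof of Lemma \ref{Linv}]
Let $d\ge2$ and $\Lambda=L^2$. By the singular value decomposition, $O(d)$ and $\Phi^0$ bring every $z$ to the form $(s_1e_1,s_2e_2)$. At such a point $I=(s_1^2+s_2^2)/2$, $\Lambda=s_1^2s_2^2$ and $\ell=1+\min|s_i|$. So an invariant $k$ is a function of $(I,\Lambda)$. As a function of $(s_1,s_2)$ it is smooth, even in each variable, and unchanged by their exchange. In the interior of the domain,
$$\partial_I=\frac{s_1\partial_{s_1}-s_2\partial_{s_2}}{s_1^2-s_2^2},\qquad\partial_\Lambda=\frac{s_2^{-1}\partial_{s_2}-s_1^{-1}\partial_{s_1}}{2(s_1^2-s_2^2)}.$$
By the symmetries, each function that is divided here vanishes on the lines where the divisor does. By Taylor's formula, both operators preserve smoothness and the symmetries. This proves the assertions on smoothness and on $\cG$.

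We now count sizes. A derivative in $s$ gains a factor $\ell^{-1}$, and so does division by $s_i$. Division by $s_1^2-s_2^2$ gains $\jz^{-2}$. This is clear away from the diagonals. In a conic neighbourhood of them $\ell\asymp\jz$, and it follows from Taylor's formula. By induction, for $k\in\cK$ and $i+j\ge1$,
\begin{equation}\label{desc}
|\partial_I^i\partial_\Lambda^jk|\le C\ell\,(\jz\ell)^{-i-2j},\qquad|\partial_t^n\partial_I^i\partial_\Lambda^jk|\le C\jz^n(\jz\ell)^{-i-2j}\quad(n\ge1).
\end{equation}
For $|\gamma|\ge1$ we have $|\partial_z^\gamma I|\le C\jz\ell^{1-|\gamma|}$ and $|\partial_z^\gamma\Lambda|\le C\jz^2\ell^{2-|\gamma|}$. The chain rule gives $\partial_Ik\in\cS^{-1}$. For $d=1$ the proof is the same, with one variable $s$ and $\partial_I=s^{-1}\partial_s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LP}]
We use the variable $y=(I,M)$. It ranges over $\mathscr D=\{I\ge0,\ 1\le M\le\langle I\rangle\}$, and $\langle y\rangle\asymp\jz^2$. For $d=1$ the variable $M$ is omitted. Let $k\in\cK$ be invariant. Since $\partial_M=2M\partial_\Lambda$ and $M\le C\jz\ell$, \eqref{desc} gives
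\begin{equation}\label{ky}
|\partial_y^\gamma k|\le C\langle y\rangle^{-|\gamma|/2}\quad(1\le|\gamma|\le4),\qquad|\partial_t\nabla_yk|\le C,\qquad|\partial_tk|\le C\langle y\rangle^{1/2}.
\end{equation}
Where $M\ge I/2$ we have $\ell\asymp\jz$, and there $|\partial_y^\gamma k|+|\partial_y^\gamma\partial_tk|\le C\langle y\rangle^{1/2-|\gamma|}$ for all $\gamma$.

Whitney's theorem \cite{Wh} provides a bounded linear $C^4$ extension operator for a compact region in which points can be joined by curves of length comparable to their distance. We apply it to a bounded part of $\mathscr D$ and, after rescaling, to the dyadic pieces of $\mathscr D\cap\{M\ge I/2\}$. A dyadic partition of unity then extends $k$ to $\RR\times[1,\infty)$, with \eqref{ky} preserved.

Extend $h-I$ and $S\circ\Psi-\beta_tI$ in this way, and call the resulting extensions of $h$ and $S\circ\Psi$ respectively $\Sigma_1$ and $\Sigma_2$. By \eqref{ky}, $\partial_I\Sigma_i\ge c$ on $\mathscr D$ and also outside a compact set. Choose a smooth $\vartheta$ that vanishes on $[c,\infty)$ and satisfies $s+\vartheta(s)\ge c/2$. Replace $\Sigma_i$ by
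$$\Sigma_i-\int_I^\infty\vartheta\big(\partial_I\Sigma_i(t,I',M)\big)\,dI'.$$
This changes nothing on $\mathscr D$, and the integrand has compact support. Now $c/2\le\partial_I\Sigma_i\le C$ everywhere. The $y$-derivatives of $\Sigma_i$ of orders one to three are bounded, and those of $\partial_I\Sigma_i$ of orders one and two are $O(\langle y\rangle^{-1})$.

Define $P$ by $P(t,\Sigma_2(t,I,M),M)=\Sigma_1(t,I,M)$. Then $P_u=\partial_I\Sigma_1/\partial_I\Sigma_2$ and $\langle u\rangle\le C\langle y\rangle$. The stated bounds follow from the chain rule.
\end{proof}

\subsection{Proof of Lemma \ref{Lnf}}\label{ss:nf}

We shall use the following fact repeatedly. Let $Y\in\cS^0$ be a vector field. Over bounded times, the flow of $Y$ lies in $\mathrm{id}+\cS^0$, and the flow of $\cT^0+Y$ lies in $\Phi^0+\cS^0$. Composition with such maps preserves every $\cS^m$. Indeed, $\jz$ and $\ell$ are Lipschitz and $\Phi^0$-invariant, so they change only by bounded factors. The derivatives are then estimated inductively by Gronwall's inequality. Every step below applies equally to derivatives in parameters.

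\begin{proof}
\textbf{Step 1.} The period is smooth. Consider an oscillator $\ddot\sigma=-\mathcal V'(\sigma)$ with $\mathcal V''\ge c/2$. There is an increasing diffeomorphism $\sigma=\Xi(y)$, smooth in parameters, such that $\mathcal V=\min\mathcal V+y^2/2$. The integral of a function $b(\sigma)$ over one period is
\begin{equation}\label{period}
\int_0^{2\pi}\big((b\circ\Xi)\,\Xi'\big)(\varrho\cos\alpha)\,d\alpha,\qquad\varrho^2=\dot\sigma^2+2(\mathcal V-\min\mathcal V).
\end{equation}
This is smooth and even in $\varrho$, and hence smooth in $\varrho^2$.

For $d=1$ take $\sigma=x$ and $\mathcal V=\phi$. For $d\ge2$ take $\sigma=|x|^2$ and $\mathcal V(\sigma)=4\sigma(\phi(\sqrt\sigma)-H)$, with $H$ as a parameter. One checks that
$$\ddot\sigma=-\mathcal V'(\sigma),\qquad\mathcal V''=\Gamma\phi,\qquad\dot\sigma^2/2+\mathcal V=-2L^2.$$
The function $\mathcal V$ is smooth on $[0,\infty)$, and we extend it to $\RR$ with $\mathcal V''\ge c/2$.

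Symmetric functions are functions of $(\sigma,\dot\sigma,H)$. So they are periodic along orbits, and each level set of $(H,L)$ is a single orbit up to symmetry. By \eqref{period}, $\tau$ and $\Pi\psi$ are smooth functions of $(H,L^2)$.

\textbf{Step 2.} We show $\tau-\tau_0\in\cS^{-1}$. Only large $|z|$ need be considered.

Suppose first that $\ell\ge|z|/4$ and $|z|\asymp n$, with $n$ large. Then the orbit stays in a region $|x|\asymp n$. After the rescaling $z=n\tilde z$, the potential along the orbit is $|\tilde x|^2/2+n^{-1}\psi_n(\tilde x)$, where the $\psi_n$ may be chosen radial and bounded in $C_c^\infty$. By Step 1, $\tau-\tau_0$ and all its derivatives in $\tilde z$ are $O(1/n)$. This is the required estimate.

Suppose next that $\ell\le|z|/2$. Then $|x|^2-|v|^2-2i\,x\cdot v$ has modulus $s_1^2-s_2^2\ge|z|^2/2$, where $s_1\ge s_2\ge0$ are the singular values of $(x,v)$. Let $\vartheta$ be half its argument. We have $\cT^0\vartheta=1$, and so $\cT\vartheta=1-\nabla\psi\cdot\nabla_v\vartheta\in1+\cS^{-1}$ on a slightly larger cone. Since $p$ has two zeros in each period, $\vartheta$ increases by $\tau_0$ in one period. Thus $\tau$ is the integral of $1/\cT\vartheta$, over time $\tau_0$, along the flow of $\cT/\cT\vartheta\in\cT^0+\cS^0$. This gives the estimate again.

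\textbf{Step 3.} By Step 2, $(\tau/\tau_0)\cT\in\cT^0+\cS^0$. Let $\tilde\Phi_\alpha\in\Phi^0_\alpha+\cS^0$ be its flow. The functions
$$\Pi\psi=\frac1{\tau_0}\int_0^{\tau_0}\psi\circ\tilde\Phi_\alpha\,d\alpha,\qquad k=\frac\tau{\tau_0^2}\int_0^{\tau_0}\alpha\,\psi\circ\tilde\Phi_\alpha\,d\alpha$$
are symmetric, have gradients in $\cS^0$, and satisfy $\cT k=\psi-\Pi\psi$.

We now use Moser's deformation method \cite{Mo}. For $\mu\in[0,1]$, the Hamiltonians $H^\mu=|z|^2/2+\mu\psi$ satisfy our assumptions uniformly. Let $k^\mu$ be the function above, built from $\psi$ and the flow of $H^\mu$. Let $\Psi^\mu$ be the flow in $\mu$ of $\{k^\mu,\cdot\}$. It is symplectic and equivariant, it preserves $L$, and both it and its inverse lie in $\mathrm{id}+\cS^0$. Moreover
$$\partial_\mu(H^\mu\circ\Psi^\mu)=(\Pi^\mu\psi)\circ\Psi^\mu.$$
By Step 1, for fixed $L$ the right side is a locally Lipschitz function of $H^\mu\circ\Psi^\mu$. Uniqueness for this scalar differential equation shows that $H^\mu\circ\Psi^\mu$ depends only on $(|z|,L)$. With $\Psi=\Psi^1$, the function $h$ is therefore invariant, and $\nabla h-z\in\cS^0$.

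\textbf{Step 4.} By Lemma \ref{Linv}, $\{h,g\}=\omega\cT^0g$ for symmetric $g$. This is the first identity in \eqref{conj}. Comparing periods gives $|\omega|=(\tau_0/\tau)\circ\Psi$, and $\omega>0$ because $\omega\to1$ at infinity. The second identity in \eqref{conj} follows.

For $d=1$, $\Psi$ preserves area, so $I\circ\Psi=|z|^2/2$. For $d\ge2$ let $w=x\cdot v/r$. The image of Lebesgue measure under $z\mapsto(r,w,L)$ is a constant times $L^{d-2}dr\,dw\,dL$. Since $\Psi$ preserves volume and $L$, it preserves the areas in \eqref{action}. Again $I\circ\Psi=|z|^2/2$.
\end{proof}

\subsection{Proof of Lemma \ref{Llin}}

\begin{proof}
The solution is given by the Feynman--Kac formula
$$u_t(z)=\EE\Big[u_0(\xi^z_t)\exp\int_0^tb_0(t-s,\xi^z_s)\,ds\Big].$$
Here $\xi^z$ is the diffusion with the time-reversed coefficients. It is driven, through the fields $Y_{i,\alpha}$, by a cylindrical Wiener process on $L^2([0,2\pi];\RR^d)$. Apart from the dilation $c(t)z$, all its coefficients lie in $\cS^0$.

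Hence $\xi^z_s$ is a positive deterministic multiple of $z$ plus a process whose supremum has Gaussian tails, uniformly in $z$. In particular, $\ell(\xi^z_s)/\ell(z)$ and its inverse have bounded moments of all orders. Differentiating the stochastic equation and using Gronwall's inequality, we get $\|\partial_z^\gamma\xi^z_s\|_{L^n}\le C\ell^{1-|\gamma|}$ for $|\gamma|\ge1$ and every $n$. The bounds follow by differentiating under the expectation. The statements on positivity are clear from the formula, and uniqueness follows from It\^o's formula.
\end{proof}

\subsection{Proof of Theorem \ref{T0}}

\begin{proof}
Uniqueness follows from \eqref{main}, whose proof did not use Theorem \ref{T0}. Indeed, every regular solution is the limit of $f^\ep$ with $f_0^\ep=F_0$. The rest is proved in five steps.

\textbf{Step 1.} We construct a local solution. Let $\cB$ be the space of symmetric functions in $L^1(\RR^d,e^{|x|}dx)$. For $q\in\cB$ of mass one near $\rho_0=\rho[F_0]$, the potential $U+W*q$ satisfies the assumptions of Lemma \ref{Lnf}, and its symbol bounds are controlled by $\|q\|_\cB$. Let $\Psi_q$ be the associated map. For invariant $G\in\cG$ put
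$$\cN(q,G)=\rho[G\circ\Psi_q^{-1}].$$
By Lemma \ref{Lnf} with parameters, $\cN$ is smooth in $q$, and it is linear and continuous in $G$. Locally, its values and the image of the unit ball under $D_q\cN$ are bounded in $C^1$ with weight $e^{2|x|}$. So $D_q\cN$ is compact on the mass-zero subspace of $\cB$.

At a self-consistent state, \eqref{var} gives
\begin{equation}\label{DNq}
D_q\cN\,q'=\rho[g],\qquad g=-\theta\big(W*q'-\Pi(W*q')\big),\qquad\int g^2/\theta=-\int g\,W*q'.
\end{equation}
If $D_q\cN q'=q'$, then $\int g^2/\theta+\cW(g,g)=0$ and $\Pi g=0$. By (S3), $g=0$ and $q'=0$. Hence $\mathcal M=1-D_q\cN(\rho_0,G_0)$ is invertible, where $G_0=F_0\circ\Psi_{\rho_0}$.

Let $q\in C([0,T];\cB)$ have mass one and stay within $\delta$ of $\rho_0$. Let $G[q]$ solve \eqref{AEG} from $G_0$, with $A_t$ built from $\Psi_{q_t}$. By Lemma \ref{Llin} and Duhamel's formula, in each seminorm of $\cG$,
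$$G[q]_t-G_0=O(T),\qquad G[q]_t-G[\tilde q]_t=O\big(T\sup_s\|q_s-\tilde q_s\|_\cB\big).$$
Thus $q\mapsto q-\mathcal M^{-1}(q-\cN(q,G[q]))$ is a contraction of this set of curves, if first $\delta$ and then $T$ are small. The time $T$ can be chosen uniformly for self-consistent data near any pair at which $1-D_q\cN$ is invertible.

The fixed point satisfies $q_t=\cN(q_t,G_t)$. By \eqref{AEG}, $G$ is $C^1$ in $t$ with values in $\cG$. By the implicit function theorem $q$ is $C^1$, and by iteration both are smooth in $t$. So $F_t=G_t\circ\Psi_{q_t}^{-1}$ is a self-consistent solution of \eqref{AE}.

\textbf{Step 2.} We determine the tails of any such solution. Let $\beta_t>0$ solve $\dot\beta=\beta-\beta^2$ from $\beta_0$. By \eqref{Ah}, the function $e^{-\beta h-k}$, with $k$ invariant, solves \eqref{AEG} if and only if
$$\partial_tk=\dv(A\nabla k)-A\nabla k\cdot\nabla k+(\tfrac12-\beta)z\cdot\nabla k+J,$$
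where $J=(\beta-\beta^2)(\frac12z\cdot\nabla h-h)-\beta\partial_th+(\beta-1)d$. By \eqref{fric} and $\Pi\cT(x\cdot v)=0$,
$$\tfrac12z\cdot\nabla h-h=\big(\Pi|v|^2-H\big)\circ\Psi=\big(\Pi(\tfrac12x\cdot\nabla\psi-\psi)\big)\circ\Psi.$$
The function $\frac12x\cdot\nabla\psi-\psi$ is a symbol. Hence $\nabla J$ and all its time derivatives lie in $\cS^0$.

Let $k_1$ solve $\partial_tk_1=(\frac12-\beta)z\cdot\nabla k_1+J$ with initial value $(S_0-\beta_0H_0)\circ\Psi_{\rho_0}$. The characteristics are dilations, so $k_1\in\cK$. The substitution $k=k_1-\log u$ leads to
$$\partial_tu=\dv(A\nabla u)+\big((\tfrac12-\beta)z-2A\nabla k_1\big)\cdot\nabla u+\big(A\nabla k_1\cdot\nabla k_1-\dv(A\nabla k_1)\big)u,$$
with $u_0=1$. By Lemma \ref{Llin}, and by the equation itself for the time derivatives, $u$ is invariant, $u\in\cS^0$ and $\inf u>0$. Uniqueness gives $G=e^{-\beta h-k}$ with $k\in\cK$.

So each $F_t$ is a steady state and $S-\beta_t|z|^2/2\in\cK$. Condition (S1) persists for a short time by continuity, and so does (S2), by \eqref{SE}. Condition (S3) persists by \eqref{quad}, whose proof uses (S3) only at $t_0$. This proves $T_*>0$.

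\textbf{Step 3.} We prove (i). Under A2, $\Delta\phi\ge\lambda-\lambda'$. For $d\ge2$ this gives $\phi'>0$, and $\Gamma\phi=\Delta\phi+(4-d)\phi'/r$. In all cases $\Gamma\phi\ge\Delta\phi\ge\lambda-\lambda'$, which is (S1). Also $\Gamma\phi\le C$, where $C$ depends only on $U$ and $W$.

For (S3) we adapt the classical proof of Antonov's inequality \cite{KS,GR}. Let $\Pi g=0$. The part of $g$ that is odd in $v$ does not contribute to $\cW$, so we may assume that $g$ is even. Then $g$ has mean zero between consecutive zeros of $p$ on almost every orbit. We can therefore solve $\cT k=g/\theta$ with $k=0$ at all these zeros. Between two of them, \eqref{Sturm} shows that $p$ is the Dirichlet ground state of $-\cT^2-\Gamma\phi$, with eigenvalue zero. Hence
$$\int g^2/\theta=\int\theta(\cT k)^2\ge\int\theta\,(\Gamma\phi)\,k^2.$$

Let $\rho=\rho[F]$ and $j=\int\theta kv\,dv$. Then $\rho[g]=\dv j$, and $j$ is a radial field if $d\ge2$. Let $w$ be the radial velocity, or $w=v$ if $d=1$. Since $\theta w=-\partial_wF$, we have $\int\theta w^2dv=\rho$, and so $|j|^2\le\rho\int\theta k^2dv$. With $\xi=j/\rho$ we get
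$$\int g^2/\theta\ge\int(\Gamma\phi)|\xi|^2\rho.$$
The field $j$ is curl free, so $\nabla W*\dv j=\Delta W*j$. Therefore
\begin{align*}
-\cW(g,g)&=\iint\Delta W(x-x')\,\xi(x)\cdot\xi(x')\,\rho(x)\rho(x')\\
&=\int(\Delta W*\rho)|\xi|^2\rho-\frac12\iint\Delta W(x-x')\,|\xi(x)-\xi(x')|^2\rho(x)\rho(x')\\
&\le\int(\Delta\phi-\lambda+\lambda')|\xi|^2\rho.
\end{align*}
Thus there is $\eta>0$, depending only on $U$ and $W$, such that
\begin{equation}\label{ant}
\cW(g,g)\ge-(1-\eta)\int g^2/\theta\qquad\text{whenever }\Pi g=0.
\end{equation}

\textbf{Step 4.} Assume A2 and $T_*<\infty$. We show that $\rho_t=\rho[F_t]$ is bounded in $\cB$ on $[0,T_*)$. The key point is that
\begin{equation}\label{Ibound}
|\nabla_vI|\le C|z|,\qquad|z|^2\le C(1+I),
\end{equation}
with $C$ depending only on $U$ and $W$.

Let $d\ge2$. Then $c\le\phi'/r\le C$, and the second bound follows from \eqref{action} by comparison with harmonic potentials. Also $\partial_EI=\tau/\pi$ and $\partial_LI=1-\pi^{-1}\int_0^\tau Lr^{-2}ds$. The last integral is the angle swept by $x$ in one period. It is bounded, because every linear component of $x$ solves $\ddot y=-(\phi'/r)y$ and so has zeros at least $\pi/\sqrt C$ apart. Since $|\nabla_vL|\le|x|$, the first bound follows.

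For $d=1$ the argument is the same once the minimum point of $\phi$ is bounded, and for this it suffices to bound the mean of $\rho$. Stationarity gives $\int\phi'\rho=0$, and hence $\int U'\rho=0$ because $W'$ is odd. As $\kappa_1>0$, the mean is bounded.

By \eqref{Ibound}, $Az\cdot z=\Pi^0(|\nabla_vI|^2\circ\Psi)\le C\jz^2$. For every $n$, \eqref{AEG} and integration by parts give
$$\frac d{dt}\int G^2e^{2n\jz}\le\int G^2e^{2n\jz}\big(2n^2A\nabla\jz\cdot\nabla\jz+d\big)\le C_n\int G^2e^{2n\jz}.$$
Together with \eqref{Ibound}, this bounds $\rho_t$ in $\cB$.

\textbf{Step 5.} We prove (ii) and (iii). By Step 4 and Lemmas \ref{Lnf} and \ref{Llin}, $G_t$ is bounded in $\cG$, and $\rho_t=\cN(\rho_t,G_t)$ is precompact in $\cB$. Choose $t_n\uparrow T_*$ such that $(\rho_{t_n},G_{t_n})$ converges in $\cB\times\cG$.

We claim that $1-D_q\cN$ is invertible at the limit. Let $q'$ be in its kernel, and let $g_n$ be given by \eqref{DNq} at time $t_n$. Then $\rho[g_n]\to q'$. With $m=-\int q'\,W*q'$, we get $\int g_n^2/\theta_{t_n}\to m$ and $\cW(g_n,g_n)\to-m$. So $m\ge0$, and \eqref{ant} forces $m=0$. Since $\int\theta_{t_n}$ is bounded, $g_n\to0$ in $L^1$, and $q'=0$.

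We can therefore restart Step 1 at some $t_n$ and obtain a smooth solution beyond $T_*$. By Steps 2 and 3 it is regular as long as $\inf\partial_ES_t>0$, and this infimum is continuous in $t$. By uniqueness it agrees with the original solution on $[0,T_*)$. By maximality the infimum vanishes at $T_*$. This proves (ii).

Finally let $d=1$, and consider the extended solution on $[0,T_*]$. By \eqref{SE} there is $I_1$ such that $\partial_ES\ge c$ for $I\ge I_1$. Put $b=I/\omega$. Differentiating \eqref{AE1}, we see that $y=e^{C_2t}\partial_IG$ satisfies
$$\partial_ty=b\,y_{II}+(2b_I+I)y_I+(b_{II}+2+C_2)y\quad\text{on }[0,T_*]\times[0,I_1].$$
Choose $C_2$ so that the last coefficient is positive. For small $\delta>0$ we have $y<-\delta$ at $t=0$ and at $I=I_1$. Suppose that $y$ reaches $-\delta$ for the first time at some point. There $\partial_ty\ge0$. The first two terms on the right are nonpositive; at $I=0$ this holds because $b=0$ and $b_I>0$. The third term is negative, which is a contradiction. Hence $\inf\partial_ES_{T_*}>0$. This contradicts (ii), so $T_*=\infty$.
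\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} A. Aleksian, M. Ottobre, Averaging for multi-scale McKean--Vlasov equation, arXiv:2611.20224.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{An} V. A. Antonov, Remarks on the problem of stability in stellar dynamics, \emph{Soviet Astron.} 4 (1961).

\bibitem{Ar} V. I. Arnold, On an a priori estimate in the theory of hydrodynamical stability, \emph{Amer. Math. Soc. Transl.} 79 (1969).

\bibitem{Be} J. Bedrossian, Suppression of plasma echoes and Landau damping in Sobolev spaces by weak collisions in a Vlasov--Fokker--Planck equation, \emph{Ann. PDE} 3 (2017).

\bibitem{BS} Z. Bezemek, K. Spiliopoulos, Rate of homogenization for fully-coupled McKean--Vlasov SDEs, \emph{Stoch. Dyn.} 23 (2023).

\bibitem{CMV} J. A. Carrillo, R. J. McCann, C. Villani, Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates, \emph{Rev. Mat. Iberoam.} 19 (2003).

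\bibitem{CLN} S. Chaturvedi, J. Luk, T. T. Nguyen, The Vlasov--Poisson--Landau system in the weakly collisional regime, \emph{J. Amer. Math. Soc.} 36 (2023).

\bibitem{Ch} P.-H. Chavanis, Kinetic theory of inhomogeneous systems with long-range interactions and fluctuation-dissipation theorem, arXiv:2308.09016.

\bibitem{CS} P.-H. Chavanis, C. Sire, Virial theorem and dynamical evolution of self-gravitating Brownian particles and bacterial populations in an unbounded domain, arXiv:cond-mat/0504718.

\bibitem{DLPS} M. H. Duong, A. Lamacz, M. A. Peletier, U. Sharma, Variational approach to coarse-graining of generalized gradient flows, \emph{Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GL} Y. Guo, Z. Lin, Unstable and stable galaxy models, \emph{Comm. Math. Phys.} 279 (2008).

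\bibitem{GR} Y. Guo, G. Rein, A non-variational approach to nonlinear stability in stellar dynamics applied to the King model, \emph{Comm. Math. Phys.} 271 (2007).

\bibitem{He} M. H\'enon, Sur l'\'evolution dynamique des amas globulaires, \emph{Ann. Astrophys.} 24 (1961).

\bibitem{HLLS} W. Hong, S. Li, W. Liu, X. Sun, Central limit type theorem and large deviation principle for multi-scale McKean--Vlasov SDEs, \emph{Probab. Theory Related Fields} 187 (2023).

\bibitem{KS} H. E. Kandrup, J. F. Sygnet, A simple proof of dynamical stability for a class of spherical clusters, \emph{Astrophys. J.} 298 (1985).

\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968).

\bibitem{Kr} H. A. Kramers, Brownian motion in a field of force and the diffusion model of chemical reactions, \emph{Physica} 7 (1940).

\bibitem{Li} X.-M. Li, An averaging principle for a completely integrable stochastic Hamiltonian system, \emph{Nonlinearity} 21 (2008).

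\bibitem{LWX} Y. Li, F. Wu, L. Xie, Poisson equation on Wasserstein space and diffusion approximations for multiscale McKean--Vlasov equation, \emph{SIAM J. Math. Anal.} 56 (2024).

\bibitem{Mo} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965).

\bibitem{PV} E. Pardoux, A. Yu. Veretennikov, On the Poisson equation and diffusion approximation. I, \emph{Ann. Probab.} 29 (2001).

\bibitem{RSX} M. R\"ockner, X. Sun, Y. Xie, Strong convergence order for slow-fast McKean--Vlasov stochastic differential equations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, \emph{Lecture Notes in Math.} 1464, Springer, 1991.

\bibitem{Wh} H. Whitney, Functions differentiable on the boundaries of regions, \emph{Ann. of Math.} 35 (1934).

\bibitem{Ya} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, \emph{Lett. Math. Phys.} 22 (1991).

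\end{thebibliography}

\end{document}
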